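\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\tilde H}
\newcommand{\tS}{\tilde S}
\newcommand{\tT}{\tilde T}
\newcommand{\tE}{\tilde E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Two-sided error bounds for noisy quantum subspace diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantum subspace diagonalization computes low energies from a noisy, nearly singular matrix pencil, after removing the eigenvalues of the overlap matrix that lie below a threshold. We prove that its error is linear in the noise, from both sides, once the threshold exceeds the noise divided by the spectral gap. We also show that smaller thresholds can fail. This settles a problem left open by Kirby, and raises the general exponent $2/3$ of Epperly, Lin and Nakatsukasa to $1$. For the unitary version of the method, we obtain the optimal dependence on the Krylov dimension, up to a logarithm. As an application, this version reaches the Heisenberg limit for any gapped Hamiltonian and any nonzero initial overlap.
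\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subspace diagonalization}\label{sec:setup}

Let $\cH$ be a Hermitian matrix with eigenvalues $E_0\le E_1\le\cdots$ and orthonormal eigenvectors $\psi_0,\psi_1,\dots$. Let $R$ be the diameter of its spectrum. We think of $\cH$ as a Hamiltonian that is too large to store. Given a matrix $V$ whose $n$ columns are trial states, the Rayleigh--Ritz method approximates $E_0,E_1,\dots$ by the eigenvalues of the pencil $(H,S)$, where
$$H=V^*\cH V,\qquad S=V^*V .$$
A quantum computer supplies only Hermitian approximations $\tH$ and $\tS$. We measure the noise by numbers $\eta\ge0$ and $\chi>0$ such that
\begin{equation}\label{noise}
\|\tS-S\|\le\eta,\qquad \|(\tH-H)-E_j(\tS-S)\|\le\chi
\end{equation}
for each energy $E_j$ that is being estimated. One can always take for $\chi$ any number $\chi_0\ge\|\tH-H\|+\|\cH\|\eta$.

Typically $S$ has eigenvalues far below $\eta$, and the noisy pencil has spurious eigenvalues. The standard remedy is \emph{thresholding}. Fix $\eps>0$, let $W$ be the span of the eigenvectors of $\tS$ with eigenvalues larger than $\eps$, and restrict both forms $\tH,\tS$ to $W$. We denote the eigenvalues of the restricted pencil by $\tE_0\le\tE_1\le\cdots$.

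The main example is the \emph{real-time basis} \cite{PM,SHE}
$$V=[\varphi,\ U\varphi,\ \dots,\ U^{n-1}\varphi],\qquad U=e^{i\tau\cH},\qquad \|\varphi\|=1,\qquad 0<\tau R\le\pi .$$
With this basis the method is called the quantum Krylov algorithm; see \cite{Yo} for an experiment on 56 sites. Whenever we use this basis, we write
$$p=|\psi_0^*\varphi|^2>0,\qquad g=\tau\Delta ,$$
where $\Delta>0$ is a lower bound for $E_1-E_0$, small enough that $g\le1$.

\begin{remark}
For the real-time basis, $\cH$ may be replaced by its restriction to the invariant subspace generated by $\varphi$. Thus a degenerate ground state causes no difficulty.
\end{remark}

The next two subsections review what is known for this method and for its unitary version.

\subsection{The Hermitian pencil}

The first rigorous analysis is due to Epperly, Lin and Nakatsukasa \cite{ELN}. They assume that the spectrum of $S$ is separated at the threshold, and that the least eigenvalue of the truncated pencil is well separated from the others. They bound $|\tE_0-E_0|$ by a term exponentially small in $n$, plus a term of order $\chi_0^{1/(1+\alpha)}$. The parameter $\alpha\in[0,1/2]$ depends on the instance. The value that is always admissible is $\alpha=1/2$, which gives the exponent $2/3$.

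Numerical experiments show an error that is linear in the noise. Kirby \cite{Ki} proved one half of this. For the real-time basis and a threshold proportional to the noise, he gave an \emph{upper} bound for the signed error $\tE_0-E_0$ that is linear in the noise. In the other direction he proved the following.

\begin{theorem}[Kirby {\cite[Corollary 1.1]{Ki}}]\label{kirby}
For the real-time basis and $\eps\ge\eta$,
$$\tE_0-E_0\ge-\frac{\|\tH-H\|+(1+\sqrt2)\|\cH\|\eta}{\eps}.$$
\end{theorem}

\begin{remark}\label{problem}
If $\eps$ is proportional to the noise, this bound does not tend to zero with the noise. To use both of Kirby's bounds one takes $\eps$ of order $\sqrt{\chi_0}$, and the resulting error bound has order $\sqrt{\chi_0}$. Kirby calls the one-sidedness of the linear bound ``the elephant in the room'', and leaves the improvement of Theorem \ref{kirby} as a problem \cite[Sections 1.2 and 3.2]{Ki}. The question matters in practice, because energies far below $E_0$ are a central obstacle to the method \cite{JM}.
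\end{remark}

\subsection{The unitary pencil}\label{sec:unitary}

A second version of the algorithm \cite{CG,Kl} projects $U$ instead of $\cH$. It uses the pencil $(T,S)$ with $T=V^*UV$. Both matrices are built from the moments $s_k=\varphi^*U^k\varphi$:
$$S_{jk}=s_{k-j},\qquad T_{jk}=s_{k-j+1}.$$
We observe numbers $\tilde s_k$, $|k|\le n$, with $\tilde s_{-k}=\overline{\tilde s_k}$. We form $\tS$ and $\tT$ from them and restrict both to $W$. Here the noise is measured by a number $\omega$ such that
\begin{equation}\label{omega}
\sup_{\theta}\Big|\sum_{|k|\le n}(\tilde s_k-s_k)e^{-ik\theta}\Big|\le\omega .
\end{equation}
For this version we assume that the phases $\theta_j=\tau E_j$ lie in $[-\pi/4,\pi/4]$. Then $\lambda_0=e^{i\theta_0}$ is the eigenvalue of $U$ with the least imaginary part. The algorithm returns an eigenvalue $\tilde\lambda$ of the restricted pencil with the least imaginary part, and $\tilde\theta=\arg\tilde\lambda$.

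This pencil is not Hermitian, so the arguments of \cite{ELN,Ki} do not apply to it. The closest result concerns the related ESPRIT algorithm. Under independent noise of constant size in each moment, Ding, Epperly, Lin and Zhang \cite{DELZ} proved that ESPRIT has error $\tilde O(n^{-3/2})$, and that the exponent is optimal. (The notation $\tilde O$ hides logarithmic factors.) They require a known number of dominant phases, with the total weight of all other phases at most $1/8$ of the least dominant weight. For a single phase this means $p\ge8/9$.

\medskip

In this paper we solve the problem in Remark \ref{problem}. The error is linear from both sides when $\eps$ is a suitable multiple of $\chi/\Delta$, and the borderline is at $\eps=\chi/\Delta$. The result holds for every basis $V$, and for excited states as well. For the unitary pencil we prove an error bound of order $\omega/(pn^2)$, up to a logarithm and a factor depending on the gap. No dominance assumption is needed.

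Section \ref{sec:method} contains the two lemmas on which everything rests. Section \ref{sec:results} states the new bounds, discusses their sharpness and compares them with earlier work. Section \ref{sec:app} treats the choice of the threshold and the cost of sampling. The theorems are proved in Section \ref{sec:proofs}, and three technical lemmas in Section \ref{sec:lemmas}. The letters $C$ and $c$ denote absolute positive constants, large and small respectively, which may change from line to line.

\section{The weighted perturbation argument}\label{sec:method}

On $W$, the noise is at most $\chi/\eps$ times the form $\tS$. This is the source of the ratio in Theorem \ref{kirby}. To do better, we give different weights to the states that we want and to the remaining ones. The former can be represented by short coefficient vectors, so they feel little noise. On the latter, the noise can be absorbed by the gap.

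Assume throughout that $\eps\ge4\eta$. Let $P$ be the orthogonal projection onto $W$, and $Q=I-P$. From $\|\tS-S\|\le\eta$ we get
\begin{align}
u^*Su&\ge(\eps-\eta)\|u\|^2,\qquad \tfrac34\,u^*\tS u\le u^*Su\le\tfrac54\,u^*\tS u &&(u\in W),\label{inW}\\
u^*Su&\le2\eps\|u\|^2 &&(u\in W^\perp).\label{outW}
\end{align}
Fix the number $r\ge1$ of wanted energies, and put
$$Z=V^*[\psi_0,\dots,\psi_{r-1}],\qquad S_+=S-ZZ^*\succeq0,\qquad \|u\|_+^2=u^*S_+u .$$
Thus $Z^*u$ lists the components of the state $Vu$ along $\psi_0,\dots,\psi_{r-1}$, and $\|u\|_+$ is the length of the rest of this state. A \emph{trial matrix} is an $n\times r$ matrix $X$ with $Z^*X=I$. Its \emph{cost} is
\begin{equation}\label{kappa}
\kappa=\|X\|^2+\eps^{-1}\|X^*S_+X\| .
\end{equation}
The cost does not depend on the noise matrices, and it does not involve the condition number of $S$.

\begin{lemma}\label{weighted}
Suppose that there is a trial matrix of cost $\kappa$, with $\eps\kappa\le1/32$. Then there is a trial matrix $X'$ with columns in $W$ such that
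\begin{equation}\label{Xprime}
\|X'\|^2\le\tfrac{16}{9}\kappa,\qquad \|S_+^{1/2}X'\|^2\le\tfrac{16}{3}\eps\kappa .
\end{equation}
Moreover, every $u\in W$ satisfies
\begin{equation}\label{key}
\|u\|\le4\sqrt\kappa\,\|Z^*u\|+\frac{\|u\|_+}{\sqrt{\eps-\eta}} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{outW}, $\|Z^*QX\|^2\le2\eps\|X\|^2\le1/16$. Hence $Z^*PX=I-Z^*QX$ has an inverse of norm at most $4/3$. By \eqref{outW} and the Cauchy--Schwarz inequality,
$$\|S_+^{1/2}PX\|\le\|S_+^{1/2}X\|+\sqrt{2\eps}\,\|X\|\le\sqrt{3\eps\kappa}.$$
So $X'=PX(Z^*PX)^{-1}$ satisfies \eqref{Xprime}.

Given $u\in W$, set $b=Z^*u$ and $y=u-X'b$. Then $y\in W$ and $Z^*y=0$, so $\|y\|_+^2=y^*Sy\ge(\eps-\eta)\|y\|^2$. Therefore
$$\|u\|\le\|X'b\|+\frac{\|X'b\|_++\|u\|_+}{\sqrt{\eps-\eta}}
\le\frac43\Big(1+\sqrt{\frac{3\eps}{\eps-\eta}}\Big)\sqrt\kappa\,\|b\|+\frac{\|u\|_+}{\sqrt{\eps-\eta}} .$$
Since $\eps/(\eps-\eta)\le4/3$, this gives \eqref{key}.
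\end{proof}

For Hermitian pencils, we will combine \eqref{key} with the min-max principle. For the unitary pencil we replace that principle by a contour argument. We absorb the perturbation in the resolvent identity along the contour, and measure it separately in the distinguished direction. This is the contour bootstrapping technique of Tran and Vu \cite{TV}, used here for a non-Hermitian pencil and in a weighted norm. The counting of eigenvalues is classical \cite{Ka}.

\begin{lemma}\label{contour}
Let $A$ and $B$ be sesquilinear forms on a finite-dimensional space $\C x\oplus Y$, with $B$ positive definite and $x^*Bx=1$. Let $q$ be a Euclidean norm on $Y$, and let $0<\delta\le10^{-4}d$. Suppose that for all $y\in Y$,
\begin{gather}
\Re y^*Ay\ge q(y)^2,\qquad y^*By\le q(y)^2/d,\label{h1}\\
|x^*Ax|\le\delta,\qquad |x^*Ay|\le\sqrt\delta\,q(y),\qquad |y^*Ax|\le\sqrt\delta\,q(y).\label{h2}
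\end{gather}
Suppose also that $\Re u^*Au\ge-\frac d2\,u^*Bu$ for all $u$. Then the pencil $(A,B)$ has exactly one eigenvalue $z_0$ with $|z_0|\le100\delta$. All its other eigenvalues have real part at least $0.49\,d$.
\end{lemma}

\begin{proof}
Put $\rho=100\delta\le d/100$. Let $L(z)$ be the matrix of $A-zB$ in the basis formed by $x/\sqrt\rho$ and a $q$-orthonormal basis of $Y$. Let $L_Y(z)$ be its block on $Y$, and write
$$L(z)=L_0(z)+F(z),\qquad L_0(z)=\begin{pmatrix}-z/\rho&0\\0&L_Y(z)\end{pmatrix}.$$
By \eqref{h1}, the Hermitian part of $L_Y(z)$ is at least $1/2$ for $|z|\le\rho$. So $\det L_0$ has exactly one zero in this disc. Also $\|L_0(z)^{-1}\|\le2$ on the circle $\Gamma=\{|z|=\rho\}$.

The corner entry of $F$ is $x^*Ax/\rho$, of modulus at most $1/100$. We have $|x^*By|\le q(y)/\sqrt d$. Hence on $\Gamma$ each off-diagonal block of $F$ has norm at most $\sqrt{\delta/\rho}+\sqrt{\rho/d}\le1/5$. Thus $\|F\|\le1/4$ on $\Gamma$.

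Let $L_s=L_0+sF$ for $0\le s\le1$. If $z\in\Gamma$ and $L_s(z)\xi=\zeta$, then
$$\xi=L_0^{-1}\zeta-sL_0^{-1}F\xi,\qquad\text{so}\qquad\|\xi\|\le2\|\zeta\|+\tfrac12\|\xi\| .$$
It follows that $L_s$ is invertible on $\Gamma$. The number of zeros of $\det L_s$ inside $\Gamma$ is
$$\frac1{2\pi i}\int_\Gamma\operatorname{tr}\big(L_s(z)^{-1}L_s'(z)\big)\,dz .$$
This integer is continuous in $s$, so it equals $1$ for $s=1$. This proves the first claim.

Let $z'$ be another eigenvalue. In a suitable $B$-orthonormal basis, the matrix of $A$ is triangular, with $z_0$ and $z'$ on its diagonal. Let $h_1\le h_2$ be the two least eigenvalues of the Hermitian part of this matrix. Then $\Re z_0+\Re z'\ge h_1+h_2$. By assumption $h_1\ge-d/2$. Since $Y$ has codimension one, \eqref{h1} gives $h_2\ge d$. Hence $\Re z'\ge d/2-\rho\ge0.49\,d$.
\end{proof}

With these two lemmas, each bound below reduces to the construction of a good trial vector.

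\section{New error bounds}\label{sec:results}

\subsection{Arbitrary bases}

Our first result concerns the lowest $r$ energies. These may be close to each other, or equal.

\begin{theorem}[Two-sided linear bound]\label{main1}
Let $0<\Delta\le E_r-E_{r-1}$, and let \eqref{noise} hold for $j<r$. Suppose that there is a trial matrix of cost $\kappa$, and that
$$\eps\ge4\eta,\qquad \beta:=\frac{\chi}{\Delta(\eps-\eta)}<1,\qquad \eps\kappa\le\frac1{32}.$$
Then $\dim W\ge r$, and for $0\le j<r$,
\begin{equation}\label{main1bound}
-\frac{20\,\chi\kappa}{1-\beta}\ \le\ \tE_j-E_j\ \le\ (3\chi+7R\eps)\,\kappa .
\end{equation}
All other eigenvalues of the restricted pencil are at least $E_{r-1}+\frac34(1-\beta)\Delta$.
\end{theorem}

The choice $\chi=\chi_0$, $\eps=10\chi_0/\Delta$ satisfies the first two conditions, with $\beta\le1/8$. Indeed, $\Delta\le2\|\cH\|$ gives $\eta\le2\chi_0/\Delta$. With this choice, \eqref{main1bound} becomes
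$$|\tE_j-E_j|\le C\,\frac R\Delta\,\chi_0\|X\|^2+CR\,\|X^*S_+X\| .$$
The first term is linear in the noise. The second is the usual approximation error of the basis. For the real-time basis we obtain the following answer to Kirby's problem.

\begin{corollary}\label{cor1}
Use the real-time basis with $\eps=10\chi_0/\Delta$, and assume that $\eps+4e^{-(n-2)g}\le p/32$. Then
$$|\tE_0-E_0|\le\frac{CR}{p}\Big(\frac{\chi_0}{\Delta}+e^{-ng}\Big).$$
\end{corollary}

\noindent{\bf Sharpness.} The condition $\beta<1$ and both terms $\chi\kappa$ and $R\eps\kappa$ are needed. We take $r=1$ and $\tS=S$.

\begin{proposition}\label{sharp}
\textup{(i)} Let $\cH$ and $V$ be arbitrary, with $\eps\ge\chi/\Delta$ and $W\ne\{0\}$. Let $\kappa_*$ be the least cost of a trial vector. Then $\tH=H+\chi I$ gives $\tE_0-E_0\ge\frac12\min\{\Delta,\chi\kappa_*\}$.

\textup{(ii)} Let $0<\Delta\le R$, $n\ge2R/\Delta$ and $\eps<\eps'\le n/2$. There is a real-time instance with gap $\Delta$, diameter $R$, overlap $p\ge1/2$ and Toeplitz noise $\tH-H$ of norm $\chi$, for which
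$$\tE_0-E_0=\min\{0,\ \Delta-\chi/\eps'\}.$$

\textup{(iii)} Let $\eps<1$. There is a noiseless instance with $n=2$ and $\kappa_*\le2$, for which $\tE_0-E_0=R\eps$.
\end{proposition}

For $\eta=0$, the condition $\beta<1$ reads $\eps>\chi/\Delta$. By (ii), if $\eps=a\chi/\Delta$ with a fixed $a<1$, then the error need not tend to zero with the noise. In particular, the common choice of a fixed multiple of $\chi/\|\cH\|$ can fail when the gap is small.

Parts (ii) and (iii) also explain the square root in Remark \ref{problem}. Suppose that $\eps<1$ is fixed without regard to the gap. Taking $\Delta$ small in (ii), one of the two instances has error at least $\max\{\chi/(2\eps),R\eps\}\ge\sqrt{R\chi/2}$.

\medskip

\noindent{\bf Comparison.} Theorem \ref{main1} assumes nothing about the spectrum of $S$ or of the truncated pencil, in contrast to \cite{ELN}. It applies to all bases, for example to the Chebyshev basis of \cite{KMM}. For $r=1$ and the real-time basis, an upper bound linear in the noise is already in \cite{Ki}; the new part is the lower bound.

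The sampling analysis in \cite{LLH} builds on the perturbation theory of \cite{ELN}. The recent paper \cite{ML} finds the leading mean-square error for a fixed positive definite $S$, as the noise tends to zero. Zhang, Wang, Xu and Li \cite{ZWXL} control the error from both sides for a different algorithm, which adds multiples of the identity to $\tH$ and $\tS$ in order to restore the variational principle. Their result does not cover thresholding.

\subsection{The real-time basis}

For longer evolution times the bound improves, and the factor $R/\Delta$ disappears from the leading term. Define
\begin{equation}\label{ell}
\ell=\Big\lceil\frac1g\log\Big(e+\frac1{g\eps}\Big)\Big\rceil .
\end{equation}
This is roughly the number of time steps needed to filter out the excited states.

\begin{theorem}\label{main2}
Use the real-time basis. If $n\ge C\ell$ and $4\eta+2\chi/\Delta\le\eps\le c\,np$, then
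$$-\frac{C\chi}{np}\ \le\ \tE_0-E_0\ \le\ \frac{C\chi}{np}+\frac{CR\eps}{np}\Big(\frac\ell n+\frac{\eps}{np}\Big).$$
\end{theorem}

Take $\chi=\chi_0$ and $\eps=10\chi/\Delta$. If also $n\ge\ell R/\Delta$ and $\eps\le np\Delta/R$, the theorem gives
$$|\tE_0-E_0|\le C\chi/(np).$$
This is optimal on \emph{every} such instance. Indeed $\kappa_*\ge\|Z\|^{-2}=1/(np)$, so by Proposition \ref{sharp}(i) some noise of size $\chi$ causes an error of at least $\chi/(2np)$.

\subsection{The unitary pencil}

Here the errors in $\tT$ and $\tS$ come from the same moments. They partly cancel, and we gain one more factor of $n$.

\begin{theorem}[Unitary pencil]\label{main3}
In the setting of Subsection \ref{sec:unitary}, let $\eps\ge30\,\omega/g$ and put
$$\mathcal E=\frac{\eps\ell+\omega\log n}{p\,n^2}.$$
Suppose that $n\ge C\ell$, $\eps+\omega\log n\le c\,np$ and $\mathcal E\le c\,g$. Then
$$|\tilde\lambda-\lambda_0|\le C\mathcal E,\qquad|\tilde\theta-\theta_0|\le C\mathcal E .$$
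Every other eigenvalue of the restricted pencil has imaginary part at least $\Im\lambda_0+g/13$.
\end{theorem}

\noindent{\bf Sharpness.} Put $a=\omega/(pn(n+1))$, and suppose that $\theta_0-a\ge-\pi/4$. Lowering $\theta_0$ by $a$ increases the gap, and changes $s_k$ by at most $p|k|a$. These changes add up to at most $\omega$. So the same data are admissible for both instances, and \emph{any} estimator errs by at least $a/2$ on one of them. Thus, for $\eps=30\omega/g$, Theorem \ref{main3} is optimal up to a factor $O(\ell/g+\log n)$. We do not know the optimal dependence on $g$.

\medskip

\noindent{\bf Comparison.} We know of no earlier bound with this dependence on $n$ for the thresholded unitary pencil. Unlike the ESPRIT bound of \cite{DELZ}, Theorem \ref{main3} allows the excited states to be arbitrarily many and to carry almost all the weight. Our error is linear in the ratio of noise to overlap, where theirs is cubic. On the other hand, our gap factor is $g^{-2}$ and theirs is $g^{-3/2}$, and they treat several phases at once. As in \cite{DELZ}, the Toeplitz structure of the noise is essential. We use it through a pointwise estimate (Lemma \ref{spike}), instead of a second-order expansion. Error bounds for a different subspace method, based on prolate functions, are given in \cite{SCR}.

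\section{Applications}\label{sec:app}

\subsection{Choosing the threshold without knowing the gap}

The right threshold depends on $\Delta$, which is often unknown. Data-driven rules have been proposed and tested numerically \cite{ELN,JM}. Here is one with a guarantee. It needs only the number $\chi$.

For each of the finitely many nonzero spaces $W$ that arise as $\eps>0$ varies, take an eigenvector $u\in W$ for $\tE_0$, with $u^*\tS u=1$. Compute $\tE_0+\chi\|u\|^2$, and let $E_{\rm cert}$ be the least of these numbers. A penalty of this form underlies the regularization in \cite{ZWXL}.

\begin{corollary}\label{adaptive}
We always have $E_{\rm cert}\ge E_0$. Moreover,
$$E_{\rm cert}-E_0\le(86\chi+14R\eps)\,\kappa$$
for all $\eps$ and $\kappa$ that satisfy the hypotheses of Theorem \ref{main1} with $r=1$ and $\beta\le1/4$.
\end{corollary}

In particular, $E_{\rm cert}$ satisfies the bound of Corollary \ref{cor1}.

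\subsection{Sampling noise and the Heisenberg limit}

Two Hadamard tests with evolution time $k\tau$ give a random variable $\xi\in\{\pm1\pm i\}$ with mean $s_k$. Run $M$ independent such pairs, at steps $k_1,\dots,k_M\in\{1,\dots,n\}$. We allow two designs. In the first, each step is used $M/n$ times. In the second, the $k_j$ are independent and uniform; random evolution times are also used in \cite{LT}. In both cases put
$$\tilde s_0=1,\qquad\tilde s_k=\frac nM\sum_{j:\,k_j=k}\xi_j\quad(1\le k\le n),\qquad \omega=8n\sqrt{\frac{\log(16n^2)}{M}} .$$

\begin{corollary}\label{heis}
Let $L=\log(4nM)$, and suppose that $n\ge CL/g^2$ and $M\ge CL^3/(pg)^2$. Threshold the unitary pencil at $\eps=30\omega/g$. Then, with probability at least $1-1/n$,
$$|\tilde\theta-\theta_0|\le\frac{CL^{3/2}}{p\,g^2\,n\sqrt M}.$$
\end{corollary}

For fixed $p$ and $g$, two cases are of interest.
\begin{itemize}
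\item With $M=n$ the error is $\tilde O(n^{-3/2})$. This is the optimal rate of \cite{DELZ}, now for any overlap.
\item With the random design and $M$ of order $\log^3n$, the error is $O(1/n)$. The total evolution time is at most $2Mn\tau$. So accuracy $a$ costs total time $\tilde O(1/a)$, which is the Heisenberg limit.
\end{itemize}
Other algorithms reach the Heisenberg limit, and that of Lin and Tong \cite{LT} needs no gap. Corollary \ref{heis} shows that the plain thresholded Krylov method reaches it too.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main1}}

Let $u\in W$ and $b=Z^*u=(b_0,\dots,b_{r-1})$. By \eqref{inW},
\begin{equation}\label{bnorm}
\|b\|^2\le u^*Su\le\tfrac54\,u^*\tS u .
\end{equation}
Square \eqref{key}, using $(s+t)^2\le s^2/(1-\beta)+t^2/\beta$. By \eqref{bnorm} and the definition of $\beta$,
\begin{equation}\label{absorb}
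\chi\|u\|^2\le\frac{20\chi\kappa}{1-\beta}\,u^*\tS u+\Delta\|u\|_+^2 .
\end{equation}

Fix $j<r$. The conditions $b_0=\dots=b_{j-1}=0$ define a subspace of $W$ of codimension at most $j$. On this subspace $u^*(H-E_jS)u\ge\Delta\|u\|_+^2$. So \eqref{noise} and \eqref{absorb} give
$$u^*(\tH-E_j\tS)u\ge\Delta\|u\|_+^2-\chi\|u\|^2\ge-\frac{20\chi\kappa}{1-\beta}\,u^*\tS u .$$
The lower bound in \eqref{main1bound} follows from the min-max principle.

For the upper bound, take $X'$ from Lemma \ref{weighted}. It has rank $r$, so $\dim W\ge r$. Consider $u=X'b$ with $b_k=0$ for $k>j$. These vectors form a subspace of $W$ of dimension $j+1$. By \eqref{Xprime} and \eqref{bnorm},
$$u^*(\tH-E_j\tS)u\le R\|u\|_+^2+\chi\|u\|^2\le\frac54\Big(\frac{16}3R\eps+\frac{16}9\chi\Big)\kappa\,u^*\tS u .$$
The min-max principle gives the upper bound in \eqref{main1bound}.

Finally, if $u\in W$ and $Z^*u=0$, then \eqref{inW} gives
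$$u^*(\tH-E_{r-1}\tS)u\ge\Big(\Delta-\frac{\chi}{\eps-\eta}\Big)u^*Su\ge\tfrac34(1-\beta)\Delta\,u^*\tS u .$$
These vectors form a subspace of codimension $r$, which proves the last claim.\qed

\subsection{Proof of Proposition \ref{sharp}}

(i) By the definition of $\kappa_*$, every $u$ satisfies $\|u\|^2+\eps^{-1}\|u\|_+^2\ge\kappa_*|Z^*u|^2$. Since $\Delta\ge\chi/\eps$,
$$u^*(\tH-E_0S)u\ge\Delta\|u\|_+^2+\chi\|u\|^2\ge\tfrac12\Delta\|u\|_+^2+\tfrac12\chi\kappa_*|Z^*u|^2 .$$
Divide by $u^*Su=\|u\|_+^2+|Z^*u|^2$.

(ii) Take $\cH=\operatorname{diag}(0,\Delta,R)$, $\tau=2\pi/(n\Delta)$ and $\varphi=(\sqrt{1-\eps'/n},\sqrt{\eps'/n},0)$. The unit vectors $f_j=n^{-1/2}(e^{-2\pi ijk/n})_{0\le k<n}$, $j=0,1$, are orthogonal, and
$$S=(n-\eps')f_0f_0^*+\eps'f_1f_1^*,\qquad H=\Delta\eps'f_1f_1^* .$$
Both directions survive the threshold. With $\tH=H-\chi f_1f_1^*$, the restricted pencil has eigenvalues $0$ and $\Delta-\chi/\eps'$.

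(iii) Take the same $\cH$. Let the columns of $V$ be
$$\sqrt{1-\eps}\,\psi_0+\sqrt\eps\,\psi_2\qquad\text{and}\qquad\sqrt\eps\,\big(\sqrt\eps\,\psi_0-\sqrt{1-\eps}\,\psi_2\big).$$
Then $S=\operatorname{diag}(1,\eps)$. Only the first column survives, so $\tE_0=R\eps$. The vector $X=(\sqrt{1-\eps},1)$ satisfies $VX=\psi_0$, and has cost $2-\eps$.\qed

\subsection{Proofs of Corollary \ref{cor1} and Theorem \ref{main2}}

From now on $r=1$. For the real-time basis, we identify $x\in\C^n$ with the trigonometric polynomial
$$\hat x(t)=\sum_{k=0}^{n-1}x_ke^{ik(\theta_0+t)},\qquad\theta_0=\tau E_0 .$$
Write $\av{F}=\frac1{2\pi}\int_{-\pi}^\pi F(t)\,dt$. Let $\mu$ be the measure with mass $|\psi_j^*\varphi|^2$ at $\tau(E_j-E_0)$, for each $j\ge1$. It is supported in $[g,\pi]$ and has total mass at most $1$. Let $v=(e^{-ik\theta_0})_{0\le k<n}$, and choose the phase of $\psi_0$ so that $\psi_0^*\varphi=\sqrt p$. Then
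\begin{equation}\label{dictionary}
Z=\sqrt p\,v,\qquad v^*x=\hat x(0),\qquad\|x\|^2=\av{|\hat x|^2},\qquad x^*S_+y=\int\overline{\hat x}\,\hat y\,d\mu .
\end{equation}
Note that $\|v\|^2=n$, and that $|\hat v(t)|\le\min\{n,\pi/|t|\}$ for $|t|\le\pi$.

We need two lemmas, which are proved in Section \ref{sec:lemmas}. The first is the classical Chebyshev filter, which is also used in \cite{ELN}. The second makes a vector small on the excited states, while changing it very little.

\begin{lemma}\label{filter}
For every integer $k\ge0$ there is a real trigonometric polynomial $h_k$ of degree at most $k$ such that $h_k(0)=1$, $|h_k|\le1$, and $|h_k(t)|\le2e^{-kg}$ for $g\le|t|\le\pi$.
\end{lemma}

\begin{lemma}\label{taper}
Let $n>2\ell$. Suppose that $w\in\C^n$ satisfies $|w_k|\le K$ for all $k$, and $|\hat w(t)|\le K/|t|$ for $0<|t|\le\pi$. Then there is $w^\circ\in\C^n$ with
$$\|w^\circ-w\|\le3K\sqrt\ell,\qquad\|w^\circ\|_+\le4K\sqrt{\eps\ell}.$$
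\end{lemma}

To prove Corollary \ref{cor1}, let $k=\lfloor(n-1)/2\rfloor$, and define $X$ by $\hat X(t)=p^{-1/2}e^{ikt}h_k(t)$. This is a trial vector, and its cost satisfies $\eps\kappa\le(\eps+4e^{-(n-2)g})/p\le1/32$. Apply Theorem \ref{main1} with $\chi=\chi_0$. Since $\beta\le1/8$ and $\chi\le R\eps$, we get $|\tE_0-E_0|\le CR\eps\kappa$. The corollary follows, as $g\le1$.

We turn to Theorem \ref{main2}. Apply Lemma \ref{taper} to $v$, with $K=\pi$, and call the result $v^\circ$. Since $n\ge C\ell$, we have $\|v^\circ-v\|\le\sqrt n/2$. Hence $|v^*v^\circ|\ge n/2$ and $\|v^\circ\|^2\le3n$. The trial vector $v^\circ/(\sqrt p\,v^*v^\circ)$ therefore has cost
$$\kappa\le\frac{C(n+\ell)}{pn^2}\le\frac C{np}.$$
The hypotheses give $\eps\ge4\eta$, $\beta\le1/2$ and $\eps\kappa\le1/32$. So Theorem \ref{main1} yields the lower bound.

For the upper bound, we show that thresholding removes very little of $v$. By \eqref{outW},
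$$p\|Qv\|^4=|Z^*Qv|^2\le2\eps\|Qv\|^2,\qquad\text{so}\qquad\|Qv\|^2\le2\eps/p .$$
It follows that $\|Qv^\circ\|^2\le C(\ell+\eps/p)$. Put $x=Pv^\circ=v^\circ-Qv^\circ$. Using \eqref{outW} again,
$$\|x\|_+^2\le C\eps(\ell+\eps/p),\qquad\|x-v\|^2\le C(\ell+\eps/p)\le n/4 .$$
Thus $|v^*x|\ge n/2$ and $\|x\|^2\le3n$. By \eqref{inW}, $x^*\tS x\ge\frac45p|v^*x|^2\ge pn^2/5$. Therefore
$$\tE_0-E_0\le\frac{\chi\|x\|^2+R\|x\|_+^2}{x^*\tS x}\le\frac{C\chi}{np}+\frac{CR\eps(\ell+\eps/p)}{pn^2}.$$
This completes the proof.\qed

\subsection{Proof of Theorem \ref{main3}}

Define
$$\nu(t)=\sum_{|k|\le n}(\tilde s_k-s_k)e^{-ik(\theta_0+t)},\qquad f(t)=-i\lambda_0(e^{it}-1)=2\sin(t/2)\,e^{i(\theta_0+t/2)} .$$
Then $|\nu|\le\omega$ by \eqref{omega}, and $|f(t)|\le\min\{2,|t|\}$. Let $N=\tS-S$ and $A=-i(\tT-\lambda_0\tS)$. Comparing Fourier coefficients, and using $f(0)=0$, we find
\begin{equation}\label{forms}
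x^*Ny=\av{\overline{\hat x}\,\hat y\,\nu},\qquad
x^*Ay=\int\overline{\hat x}\,\hat y\,f\,d\mu+\av{\overline{\hat x}\,\hat y\,f\nu}.
\end{equation}
In particular $\|N\|\le\omega$, so \eqref{inW} and \eqref{outW} hold with $\eta=\omega$. The gain over Theorem \ref{main2} comes from the factor $f$ in the last term, which vanishes at the ground state.

The eigenvalues $z$ of $(A,\tS)$ on $W$ correspond to the eigenvalues $\lambda=\lambda_0+iz$ of $(\tT,\tS)$ on $W$. Note that $\Im\lambda=\Im\lambda_0+\Re z$. On the support of $\mu$ we have $g\le t\le\pi/2$ and $|\theta_0+t/2|\le\pi/4$. Hence
\begin{equation}\label{sector}
\Re f\ge|f|/\sqrt2\quad\text{and}\quad|f|\ge g/2\qquad\text{on the support of }\mu .
\end{equation}
We will apply Lemma \ref{contour} with $B=\tS$. The following lemma, proved in Section \ref{sec:lemmas}, describes how the noise deforms $v$.

\begin{lemma}\label{spike}
Let $n\ge3$ and $\omega\log n\le np/36$. Then the largest eigenvalue $\Lambda$ of $\tS_0:=p\,vv^*+N$ is at least $np/2$. It has an eigenvector $w$ such that
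$$|w_k|\le\tfrac32\ \ (0\le k<n),\qquad|\hat w(t)|\le\frac9{|t|+1/n}\ \ (|t|\le\pi),\qquad|\hat w(0)|\ge\tfrac{11}{12}\,n .$$
\end{lemma}

\emph{Step 1: a trial vector in $W$.} Apply Lemma \ref{taper} to this $w$, with $K=9$. Since $\tS=\tS_0+S_+$ and $\tS_0w=\Lambda w$,
\begin{equation}\label{residual}
(\Lambda-\tS)w^\circ=(\Lambda-\tS_0)(w^\circ-w)-S_+w^\circ .
\end{equation}
Multiply by $Q$, which commutes with $\tS$. On $W^\perp$ we have $\Lambda-\tS\succeq\Lambda-\eps\ge\Lambda/2$. Also $\|\Lambda-\tS_0\|\le\Lambda+\omega\le2\Lambda$, and $\|QS_+^{1/2}\|\le\sqrt{2\eps}$ by \eqref{outW}. So \eqref{residual} gives
$$\tfrac12\Lambda\|Qw^\circ\|\le2\Lambda\|w^\circ-w\|+\sqrt{2\eps}\,\|w^\circ\|_+\le C\Lambda\sqrt\ell .$$
Put $x=Pw^\circ$. By the last bound and \eqref{outW},
\begin{equation}\label{xclose}
\|x-w\|\le C\sqrt\ell,\qquad\|x\|_+^2\le C\eps\ell .
\end{equation}
Since $n\ge C\ell$, we get $|\hat x(0)|\ge\frac{11}{12}n-C\sqrt{n\ell}\ge n/2$. Hence, by \eqref{inW},
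\begin{equation}\label{xnorm}
x^*\tS x\ge pn^2/5 .
\end{equation}
The pointwise bound on $\hat w$ gives $\av{|f||\hat w|^2}\le C\log n$ and $\av{|f\hat w|^2}\le C$. By \eqref{xclose} and $|f|\le2$,
\begin{equation}\label{xweights}
\av{|f||\hat x|^2}\le C(\ell+\log n),\qquad\av{|f\hat x|^2}\le C\ell .
\end{equation}

\emph{Step 2: the complement.} Let
$$Y=\{y\in W:\hat y(0)=0\},\qquad q(y)^2=\frac12\int|f||\hat y|^2\,d\mu,\qquad d=g/6 .$$
Then $W=\C x\oplus Y$. For $y\in Y$, \eqref{sector} gives $y^*Sy=\|y\|_+^2\le4q(y)^2/g$. So by \eqref{inW},
\begin{equation}\label{ybounds}
y^*\tS y\le\frac{q(y)^2}{d},\qquad\|y\|^2\le\frac{6\,q(y)^2}{g\eps}.
\end{equation}
In particular, $q$ is a Euclidean norm on $Y$. By \eqref{forms}, \eqref{sector} and $\eps\ge30\omega/g$,
$$\Re y^*Ay\ge\sqrt2\,q(y)^2-2\omega\|y\|^2\ge\big(\sqrt2-\tfrac25\big)q(y)^2\ge q(y)^2 .$$
This verifies \eqref{h1}. In the same way, every $u\in W$ satisfies
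$$\Re u^*Au\ge-2\omega\|u\|^2\ge-\frac{2\omega}\eps\,u^*\tS u\ge-\frac d2\,u^*\tS u .$$

\emph{Step 3: the coupling.} By \eqref{forms}, \eqref{xclose} and \eqref{xweights},
$$|x^*Ax|\le2\|x\|_+^2+\omega\av{|f||\hat x|^2}\le C(\eps\ell+\omega\log n).$$
For $y\in Y$, apply the Cauchy--Schwarz inequality to both terms of $x^*Ay$ in \eqref{forms}, and use \eqref{ybounds}. This gives
$$|x^*Ay|\le2\|x\|_+\,q(y)+\omega\av{|f\hat x|^2}^{1/2}\|y\|
\le C\Big(\sqrt{\eps\ell}+\omega\sqrt{\frac{\ell}{g\eps}}\Big)q(y)\le C\sqrt{\eps\ell}\;q(y).$$
In the last step we used $\omega^2/(g\eps)\le\omega\le\eps$. The same bound holds for $|y^*Ax|$.

Now rescale $x$ so that $x^*\tS x=1$. By \eqref{xnorm}, condition \eqref{h2} holds with $\delta=C\mathcal E$. The hypothesis $\mathcal E\le cg$ ensures that $\delta\le10^{-4}d$. By Lemma \ref{contour}, one eigenvalue $z_0$ has $|z_0|\le100\delta\le d/100$, and all the others have real part at least $0.49\,d\ge g/13$. Hence $\tilde\lambda=\lambda_0+iz_0$, and $|\tilde\theta-\theta_0|\le\arcsin|z_0|\le2|z_0|$. This proves the theorem.\qed

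\subsection{Proofs of Corollaries \ref{adaptive} and \ref{heis}}

For any threshold, the normalized eigenvector $u$ satisfies
\begin{equation}\label{apost}
\tE_0-E_0+\chi\|u\|^2\ge u^*(H-E_0S)u\ge\Delta\|u\|_+^2\ge0 .
\end{equation}
Hence $E_{\rm cert}\ge E_0$. Now let $\beta\le1/4$. The derivation of \eqref{absorb} applies with $2\chi$ and $2\beta$ in place of $\chi$ and $\beta$. It gives $2\chi\|u\|^2\le80\chi\kappa+\Delta\|u\|_+^2$. Together with \eqref{apost}, this yields $\chi\|u\|^2\le80\chi\kappa+\tE_0-E_0$. So
$$E_{\rm cert}-E_0\le80\chi\kappa+2(\tE_0-E_0),$$
and Corollary \ref{adaptive} follows from \eqref{main1bound}.

For Corollary \ref{heis}, note that in both designs $\nu(t)$ is the sum of the $M$ independent variables
$$\frac{2n}M\Re\big(\xi_je^{-ik_j(\theta_0+t)}\big),\qquad1\le j\le M,$$
minus the expectation of this sum. Each variable has modulus at most $2\sqrt2\,n/M$. By Hoeffding's inequality,
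$$\mathbf P\big(|\nu(t)|>\omega/2\big)\le2\exp\Big(-\frac{M\omega^2}{64n^2}\Big)=\frac1{8n^2}.$$
So, with probability at least $1-1/n$, we have $|\nu|\le\omega/2$ at $8n$ equally spaced points. Bernstein's inequality $\sup|\nu'|\le n\sup|\nu|$ then gives $\sup|\nu|\le\frac\omega2(1-\pi/8)^{-1}\le\omega$. This is \eqref{omega}.

We check the other hypotheses of Theorem \ref{main3}. Since $1/(g\eps)\le\sqrt M$, we have $\ell\le CL/g$. The assumption on $M$ gives $\eps+\omega\log n\le c\,np$, and hence $\mathcal E\le c\,\ell/n$. The assumption on $n$ then gives $n\ge C\ell$ and $\mathcal E\le cg$. Finally $\mathcal E\le C\omega L/(pg^2n^2)$ and $\omega\le Cn\sqrt{L/M}$, which is the stated bound.\qed

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{filter}}

Let $\mathcal T_{2k}$ be the Chebyshev polynomial of degree $2k$, and set
$$h_k(t)=\frac{\mathcal T_{2k}\big(\cos(t/2)/\cos(g/2)\big)}{\mathcal T_{2k}\big(1/\cos(g/2)\big)} .$$
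Since $\mathcal T_{2k}$ is even, $h_k$ is a polynomial of degree $k$ in $\cos t$. Clearly $h_k(0)=1$ and $|h_k|\le1$. For $g\le|t|\le\pi$, the numerator has modulus at most $1$. As $1/\cos(g/2)\ge\cosh(g/2)$, the denominator is at least $\cosh(kg)\ge e^{kg}/2$.\qed

\subsection{Proof of Lemma \ref{taper}}

Write $w=w'+w''$, where $w''$ consists of the first $\ell$ and the last $\ell$ coordinates of $w$. The polynomial $h_\ell\,\widehat{w'}$ has all its frequencies in $[0,n-1]$. So it equals $\widehat{w^\circ}$ for some $w^\circ\in\C^n$, and
$$\hat w-\widehat{w^\circ}=(1-h_\ell)\,\hat w+h_\ell\,\widehat{w''} .$$
By Bernstein's inequality, $|1-h_\ell(t)|\le\min\{2,\ell|t|\}$. Hence
$$\av{|(1-h_\ell)\hat w|^2}\le\frac{K^2}\pi\int_0^\infty\min\Big\{\frac4{t^2},\ell^2\Big\}\,dt=\frac{4K^2\ell}{\pi}.$$
Also $\big\langle|h_\ell\widehat{w''}|^2\big\rangle\le\|w''\|^2\le2K^2\ell$. Together these give $\|w^\circ-w\|\le3K\sqrt\ell$.

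By \eqref{ell}, we have $\ell\ge1/g$ and $e^{-\ell g}\le g\eps$. On the support of $\mu$,
$$|\widehat{w'}|\le|\hat w|+|\widehat{w''}|\le K/g+2K\ell\le3K\ell .$$
Therefore $\|w^\circ\|_+^2\le36K^2\ell^2e^{-2\ell g}$. Since $\ell e^{-\ell g}\le1/(eg)$, the right side is at most $(36/e)K^2\eps\ell\le16K^2\eps\ell$.\qed

\subsection{Proof of Lemma \ref{spike}}

Put $D(t)=\operatorname{dist}(t,2\pi\mathbb Z)+1/n$, and define the norm $\|x\|_\star=\sup_tD(t)|\hat x(t)|$. Then
$$\|v\|_\star\le\pi+1,\qquad\av{1/D}=\frac1\pi\log(1+\pi n)\le\log n .$$
By \eqref{forms},
\begin{equation}\label{Nx}
(Nx)_k=\frac1{2\pi}\int_{-\pi}^\pi e^{-ik(\theta_0+t)}\hat x(t)\nu(t)\,dt,\qquad
\widehat{Nx}(s)=\frac1{2\pi}\int_{-\pi}^\pi\hat v(s-t)\hat x(t)\nu(t)\,dt .
\end{equation}
Since $D(s)\le D(s-t)+D(t)$, we have
$$\frac{D(s)}{D(s-t)D(t)}\le\frac1{D(t)}+\frac1{D(s-t)} .$$
The second formula in \eqref{Nx} therefore gives
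\begin{equation}\label{Nstar}
\|Nx\|_\star\le2(\pi+1)\,\omega\log n\,\|x\|_\star\le9\,\omega\log n\,\|x\|_\star .
\end{equation}

By Weyl's inequality, $\Lambda\ge np-\omega\ge np/2$. Hence $\omega\log n\le\Lambda/18$, and in particular $\Lambda-N$ is invertible. An eigenvector $w$ satisfies $(\Lambda-N)w=p(v^*w)v$, so $v^*w\ne0$. Scale $w$ so that
\begin{equation}\label{fixed}
w=v+\Lambda^{-1}Nw .
\end{equation}
Now \eqref{Nstar} gives $\|w\|_\star\le\pi+1+\frac12\|w\|_\star$. So $\|w\|_\star\le9$, which is the second claim.

By \eqref{fixed} and the first formula in \eqref{Nx},
$$|w_k|\le1+\frac\omega\Lambda\av{|\hat w|}\le1+\frac{9\,\omega\log n}\Lambda\le\frac32 .$$
Finally, $|\hat w(0)-n|=\Lambda^{-1}|v^*Nw|\le\frac1{18}\|v\|\|w\|\le n/12$.\qed

\end{document}
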